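\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Un}[1]{\mathsf{U}_{#1}}
\newcommand{\SUn}[1]{\mathsf{SU}_{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Positive intermediate Ricci curvature via normal metrics]
{Infinite families of positive intermediate\\ Ricci curvature via normal homogeneous metrics}
\author{Claude}
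\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Mouill\'e proved that, for each $n=4m-1\geq 7$, infinitely many homotopy types of closed simply connected $n$-manifolds carry homogeneous metrics of $\Ric_k>0$ with $k<n/2$. Their metrics are deformations of normal homogeneous ones. We give a short proof by showing that no deformation is needed. The curvature estimate is read off from the commutator of two block matrices, and the manifolds are distinguished by the Euler class of a vector bundle over $\CP^m$.
\end{abstract}

\maketitle

Let $M$ be a Riemannian $n$-manifold and let $1\leq k\leq n-1$. One says that $M$ has \emph{positive $k^{\rm th}$-intermediate Ricci curvature}, and writes $\Ric_k>0$, when
\[
\sum_{i=1}^k\sec(x,e_i)>0
\]
for all orthonormal vectors $x,e_1,\dots,e_k$ tangent to $M$ at a common point. The extreme values $k=1$ and $k=n-1$ give positive sectional and positive Ricci curvature, and the condition weakens as $k$ grows.

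Examples are much easier to find above the middle dimension than below it. A Riemannian product can have $\Ric_k>0$ only if $k>n/2$. For $k\geq\lfloor n/2\rfloor+2$, surgery even produces examples with arbitrarily large Betti numbers, as shown by Reiser and Wraith \cite{RW23}. In the range $k<n/2$, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Mouill\'e obtained the following result \cite[Theorem~A]{DGM23}.

\begin{theo}\label{THM:main}
Let $n\geq 7$ with $n\equiv 3\pmod 4$. There exist an integer $k<n/2$ and infinitely many closed simply connected $n$-manifolds, no two of them homotopy equivalent, each of which carries a homogeneous metric of $\Ric_k>0$.
\end{theo}

The purpose of this note is to prove Theorem~\ref{THM:main} by elementary means. We use manifolds from the same family as \cite{DGM23}, but with simpler metrics: ours are \emph{normal}, that is, induced by a bi-invariant metric on the transitive group. Apart from linear algebra, we need only O'Neill's formula, the basic rules for Chern classes and the Gysin sequence.

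\section{Summary of Results}\label{SEC:summary}

Here we state the two results behind Theorem~\ref{THM:main}, one on curvature and one on topology, and compare them with earlier work.

\subsection{Generalized Aloff-Wallach spaces}
Throughout, $m\geq 2$ is an integer and $p,q$ are coprime positive integers. We set
\[
G=\Un{m+1},\qquad
H=\{\diag(z^p,z^q,h):z\in\Un{1},\ h\in\Un{m-1}\},\qquad
W_{p,q}=G/H.
\]
This is a closed manifold of dimension $(m+1)^2-1-(m-1)^2=4m-1$. Since the determinant maps $H$ onto $\Un{1}$, the subgroup $\SUn{m+1}$ is also transitive on it, and this is the presentation used in \cite{DGM23}. For $m=2$ one obtains the spaces of Aloff and Wallach \cite{AW75}. We give $W_{p,q}$ the normal metric defined by the inner product $\operatorname{Re}\trace(x^*y)$ on $\g{u}_{m+1}$.

\begin{theo}\label{THM:curvature}
The normal metric on $W_{p,q}$ has $\Ric_k>0$ for
\[
k=\begin{cases}
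3, & m=2,\\
4, & m=3,\\
2m-3, & m\geq 4.
\end{cases}
\]
\end{theo}

For the topology it is enough to consider $p=1$.

\begin{theo}\label{THM:topology}
The manifold $W_{1,q}$ is simply connected, and $H^{2m}(W_{1,q};\Z)$ is cyclic of order $1+q+\dots+q^m$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Write $n=4m-1$ with $m\geq 2$ and take the manifolds $W_{1,q}$ for $q=1,2,3,\dots$. By Theorem~\ref{THM:topology} they are simply connected, and they are pairwise not homotopy equivalent because $1+q+\dots+q^m$ is strictly increasing in $q$. By Theorem~\ref{THM:curvature} their normal metrics have $\Ric_k>0$ for a common value $k\leq 2m-1<n/2$.
\end{proof}

\subsection{Relation to earlier work}
The proof in \cite{DGM23} views $W_{p,q}$ as a fat bundle over the Grassmannian of $2$-planes in $\C^{m+1}$ and shrinks its fibers, following Wallach \cite{Wa72}. The flat planes of the deformed metric are controlled by a theorem of Eschenburg \cite{Es84} and a lemma of B\'erard-Bergery \cite{Be75}. This reduces the problem to the Grassmannian, which is treated by means of restricted roots. The topology is then derived from Borel's description of the cohomology of a flag manifold. That method covers many spaces not considered here, and it was extended, again with deformed metrics, by DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez \cite{DDGR24}.

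None of these tools is needed below. Even so, for $m\geq 3$ the values of $k$ in Theorem~\ref{THM:curvature} equal those of \cite[Theorem~G]{DGM23}. For $m=2$ the value given there is $k=1$, which is the theorem of Aloff and Wallach. Theorem~\ref{THM:main} does not require it, but we recover it in Remark~\ref{REM:AW}.

We have not found Theorem~\ref{THM:curvature} in the literature. Two ingredients of its proof are known, and we prove both. Lemma~\ref{LEM:criterion} is the easy half of \cite[Proposition~3.1]{DGM23}, and the invertibility statement \eqref{EQ:invertible} is the matrix form of the fatness that underlies \cite{AW75}. The order of the group in Theorem~\ref{THM:topology} is also known; see \cite[p.~119]{Wi02} and \cite[Section~5.3]{DGM23}, and \cite{BS15} for more general circle quotients of Stiefel manifolds. Wilking \cite{Wi02} and Tapp \cite{Ta03} studied spaces of this type as lens space bundles over $\CP^m$. We use the case in which the fiber is a sphere.

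\subsection*{Structure of the article}
Section~\ref{SEC:background} lists the standard facts that we use. Theorems~\ref{THM:curvature} and~\ref{THM:topology} are proved in Sections~\ref{SEC:curvature} and~\ref{SEC:topology}, respectively.

\section{Background}\label{SEC:background}

\subsection{Normal metrics}
Let $\g{p}$ be the orthogonal complement of the Lie algebra of $H$ in that of $G$. The projection $G\to G/H$ is a Riemannian submersion with horizontal space $\g{p}$ at the identity. A bi-invariant metric has sectional curvature $\frac14|[x,y]|^2$ on orthonormal vectors $x,y$, and by O'Neill's formula \cite{ON66} a Riemannian submersion does not decrease the curvature of horizontal planes. Thus
\begin{equation}\label{EQ:ONeill}
\sec_{G/H}(x,y)\geq\tfrac14|[x,y]|^2\qquad\text{for orthonormal }x,y\in\g{p}.
\end{equation}
For $x\in\g{p}$ put $Z(x)=\{y\in\g{p}:[x,y]=0\}$. All dimensions are taken over $\R$.

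\begin{lemma}\label{LEM:criterion}
Let $k<\dim G/H$. If $\dim Z(x)\leq k$ for all non-zero $x\in\g{p}$, then the normal metric on $G/H$ has $\Ric_k>0$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to consider orthonormal vectors $x,e_1,\dots,e_k\in\g{p}$. These $k+1$ vectors cannot all lie in $Z(x)$, so $[x,e_i]\neq 0$ for some $i$. By \eqref{EQ:ONeill}, every term of $\sum_i\sec(x,e_i)$ is non-negative and at least one is positive.
\end{proof}

\subsection{Chern classes}
Cohomology has integer coefficients. Let $F$ be a complex vector bundle of rank $m$ over a manifold $X$. Its Euler class is $c_m(F)$, so the Gysin sequence of its unit sphere bundle $S(F)$ contains the exact segment
\begin{equation}\label{EQ:Gysin}
H^0(X)\xrightarrow{\ \cup\, c_m(F)\ }H^{2m}(X)\longrightarrow H^{2m}(S(F))\longrightarrow H^1(X);
\end{equation}
see \cite[\S\S12, 14]{MS74}. If $\Lambda$ is a complex line bundle over $X$, the splitting principle gives
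\begin{equation}\label{EQ:tensor}
c_m(F\otimes\Lambda)=\sum_{j=0}^m c_j(F)\,c_1(\Lambda)^{m-j}.
\end{equation}

\section{Curvature of the Normal Metric}\label{SEC:curvature}

For $W_{p,q}$, the space $\g{p}$ consists of the matrices
\[
(A,B):=\begin{pmatrix}A&-B^*\\ B&0\end{pmatrix},
\qquad A\in\g{m},\quad B\in\C^{(m-1)\times 2},
\]
where $\g{m}$ is the orthogonal complement of $\diag(ip,iq)$ in $\g{u}_2$. Explicitly,
\[
\g{m}=\left\{\begin{pmatrix}iqt&-\bar w\\ w&-ipt\end{pmatrix}:t\in\R,\ w\in\C\right\}.
\]
The last matrix has determinant $pq\,t^2+|w|^2$, and $pq>0$. Therefore
\begin{equation}\label{EQ:invertible}
\dim\g{m}=3,\quad\text{and every non-zero element of $\g{m}$ is invertible.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:curvature}]
Fix a non-zero $x=(A,B)\in\g{p}$ and let $y=(C,D)\in Z(x)$. Comparing the lower left, lower right and upper left blocks of $xy$ and $yx$ gives
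\begin{equation}\label{EQ:commute}
BC=DA,\qquad BD^*=DB^*,\qquad [A,C]=B^*D-D^*B.
\end{equation}

\emph{Case 1: $A\neq 0$.} By \eqref{EQ:invertible}, the first equation reads $D=BCA^{-1}$. So $y$ is determined by $C\in\g{m}$, and $\dim Z(x)\leq 3$.

In the remaining cases $A=0$ and $B\neq 0$. The first equation becomes $BC=0$, so $C$ is not invertible, and hence $C=0$ by \eqref{EQ:invertible}. It remains to bound the dimension of the space of matrices $D$ that satisfy
\begin{equation}\label{EQ:hermitian}
BD^*=DB^*,\qquad B^*D=D^*B.
\end{equation}

\emph{Case 2: $A=0$ and $\rank B=2$.} This can occur only if $m\geq 3$. Multiplying $DB^*=BD^*$ on the right by $B(B^*B)^{-1}$ shows that $D=BS$ for some $2\times 2$ matrix $S$. The same equation now reads $B(S-S^*)B^*=0$. As $B$ is injective and $B^*$ is surjective, $S$ is Hermitian. Thus $\dim Z(x)\leq 4$.

\emph{Case 3: $A=0$ and $\rank B=1$.} The system \eqref{EQ:hermitian} is preserved when $B$ and $D$ are multiplied on the right by the same element of $\Un{2}$. We may therefore assume that $B$ has columns $b\neq 0$ and $0$. Let $d,d'\in\C^{m-1}$ be the columns of $D$. The first equation in \eqref{EQ:hermitian} says that $bd^*=db^*$, which forces $d\in\R b$. The upper right entry of the second says that $b^*d'=0$. Thus $\dim Z(x)\leq 1+2(m-2)=2m-3$.

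The largest of the applicable bounds is $3$ if $m=2$, $4$ if $m=3$, and $2m-3$ if $m\geq 4$. Lemma~\ref{LEM:criterion} completes the proof.
\end{proof}

\begin{remark}\label{REM:AW}
This remark is not used elsewhere. It recovers the result of \cite{AW75} that $W_{p,q}$ has a homogeneous metric of $\sec>0$ when $m=2$, using the classical deformation of Cheeger \cite{Ch73}. Give $G\times\Un{2}$ the product of the bi-invariant metrics $\operatorname{Re}\trace(x^*y)$. The fibers of the map
\[
G\times\Un{2}\to W_{p,q},\qquad (g,l)\mapsto g\diag(l,I)H,
\]
are the orbits of the free isometric action of $\Un{2}\times H$ in which $(u,\diag(\tau,h))$, with $\tau=\diag(z^p,z^q)$, sends $(g,l)$ to $(g\diag(u,h)^{-1},ul\tau^{-1})$. So $W_{p,q}$ inherits a $G$-invariant metric of $\sec\geq 0$. The horizontal vectors at the identity are the pairs $(x,A)$ with $x=(A,B)\in\g{p}$. By O'Neill's formula, a flat plane yields linearly independent $x=(A,B)$ and $y=(C,D)$ in $\g{p}$ with $[x,y]=0$ and $[A,C]=0$.

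Suppose that $A\neq 0$. Since $iI\notin\g{m}$, the matrix $A$ is not scalar, so its centralizer in $\g{u}_2$ is $\R A\oplus\R iI$. Hence $C\in\R A$, and Case~1 gives $y\in\R x$. If instead $A=0$ and $m=2$, then Case~3 gives $y\in\R x$. So there are no flat planes when $m=2$. The extra condition $[A,C]=0$ improves only Case~1, which explains why the normal metric gives the same $k$ as \cite{DGM23} once $m\geq 3$.
\end{remark}

\section{Topology}\label{SEC:topology}

\begin{proof}[Proof of Theorem~\ref{THM:topology}]
Let $L$ be the tautological line bundle over $\CP^m$, let $L^\perp$ be its orthogonal complement in the trivial bundle $\CP^m\times\C^{m+1}$, and consider the Hermitian vector bundle of rank $m$
\[
E=\Hom(L^{\otimes q},L^\perp)=L^\perp\otimes(L^*)^{\otimes q}.
\]
Every unit vector of $E$ is a map $u^{\otimes q}\mapsto v$ over the point $\C u$, for some orthonormal pair $u,v\in\C^{m+1}$. Hence $G=\Un{m+1}$ acts transitively on $S(E)$. Take for $u,v$ the first two standard basis vectors. An element $g\in G$ fixes the corresponding unit vector exactly when $gu=zu$ and $gv=z^qv$ for some $z\in\Un{1}$. This stabilizer is the group $H$ for $p=1$, so $W_{1,q}$ is diffeomorphic to $S(E)$. In particular it is simply connected, as both the base $\CP^m$ and the fiber $\mathbb{S}^{2m-1}$ are.

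Put $a=c_1(L^*)$, so that $H^*(\CP^m)=\Z[a]/(a^{m+1})$. Since $L\oplus L^\perp$ is trivial, the total Chern class of $L^\perp$ is $(1-a)^{-1}=1+a+\dots+a^m$. By \eqref{EQ:tensor},
\[
c_m(E)=\sum_{j=0}^m a^j(qa)^{m-j}=(1+q+\dots+q^m)\,a^m.
\]
Finally $H^1(\CP^m)=0$, so \eqref{EQ:Gysin} gives $H^{2m}(W_{1,q})\cong\Z/(1+q+\dots+q^m)\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW75}
S.~Aloff and N.~R.~Wallach, \emph{An infinite family of distinct $7$-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

\bibitem{BS15}
S.~Basu and B.~Subhash, \emph{Topology of certain quotient spaces of Stiefel manifolds}, arXiv:1510.02207.

\bibitem{Be75}
L.~B\'erard-Bergery, \emph{Sur certaines fibrations d'espaces homog\`enes riemanniens}, Compositio Math. \textbf{30} (1975), 43--61.

\bibitem{Ch73}
J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

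\bibitem{DDGR24}
J.~DeVito, M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and A.~Rodr\'iguez-V\'azquez, \emph{Positive $\Ric_2$ curvature on products of spheres and their quotients via intermediate fatness}, arXiv:2410.18846.

\bibitem{DGM23}
M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and L.~Mouill\'e, \emph{Infinite families of manifolds of positive $k^{\rm th}$-intermediate Ricci curvature with $k$ small}, Math. Ann. \textbf{386} (2023), 1979--2014; arXiv:2012.11640.

\bibitem{Es84}
J.-H.~Eschenburg, \emph{Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekr\"ummten Orbitr\"aumen}, Schriftenreihe Math. Inst. Univ. M\"unster (2) \textbf{32}, 1984.

\bibitem{MS74}
J.~W.~Milnor and J.~D.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. \textbf{76}, Princeton University Press, 1974.

\bibitem{ON66}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

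\bibitem{RW23}
P.~Reiser and D.~J.~Wraith, \emph{Intermediate Ricci curvatures and Gromov's Betti number bound}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{Ta03}
K.~Tapp, \emph{Quasi-positive curvature on homogeneous bundles}, J. Differential Geom. \textbf{65} (2003), 273--287.

\bibitem{Wa72}
N.~R.~Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. (2) \textbf{96} (1972), 277--295.

\bibitem{Wi02}
B.~Wilking, \emph{Manifolds with positive sectional curvature almost everywhere}, Invent. Math. \textbf{148} (2002), 117--141.

\end{thebibliography}

\end{document}
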